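\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Ch}{\widehat{\mathbb{C}}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\cl}{\overline}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\genus}{genus}

\title{On Impressions and Their Points of Local Connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 30D40; Secondary 30C35, 54F15}

\begin{document}

\begin{abstract}
Let $U$ be a domain of any connectivity in a compact Riemann surface $S$, and let $K=S\setminus U$. We show that every prime end impression of $U$, defined by means of extremal length, contains points $a$ and $b$ such that each subcontinuum of $K$ whose relative interior meets the impression contains $a$ or $b$. This strengthens Torhorst's theorem, which allows at most two points of local connectivity in an impression of a simply connected plane domain. We also determine exactly which pairs $(E,Z)$ occur as an impression together with its set of points of local connectivity.
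\end{abstract}

\maketitle

\section*{Historical comment}

In her 1918 dissertation, published as \cite{torhorst}, Torhorst proved that a prime end impression of a simply connected domain in the sphere contains at most two points at which the complement is locally connected. The theorem was rediscovered by Sarason \cite{sarason} and by Rempe \cite{rempe}. Both derived it from the work of Ursell and Young \cite{ursellyoung} on the two wings of a prime end. The history is told in the preface to the arXiv version of \cite{rempe}.

We know of no later improvement of the theorem, though there is work on neighboring questions. Carmona and Pommerenke \cite{carmona} study the continua that occur as impressions and wings. Luo, Yang and Yao \cite{lyy} relate impressions to a decomposition of the complement that measures its failure to be locally connected. Luo and Yao \cite{luoyao} extend the Carath\'eodory--Torhorst continuity theorem to certain infinitely connected domains.

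\section{Introduction}

Let $S$ be a compact Riemann surface, let $U\subsetneq S$ be a domain, and set $K:=S\setminus U$. As in \cite{rempe}, we call $K$ \emph{locally connected at $z$} if $z$ has arbitrarily small connected, not necessarily open, neighborhoods in $K$.

The number two in Torhorst's theorem is attained by the familiar double comb. However, the theorem leaves three questions open. How badly must local connectivity fail at the other points of the impression? Must $U$ be simply connected and planar? And which points of which continua can be the exceptional ones? We answer all three.

A general domain need not have short crosscuts that separate it, so Carath\'eodory's definition of prime ends \cite{caratheodory} has to be replaced. We use extremal length, an idea that goes back to Schlesinger \cite{schlesinger}; compare also \cite{abbs,goldshtein}.

\begin{defn}[Null chains]\label{defn:chain}
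A decreasing sequence $\V=(V_n)$ of subdomains of $U$ is a \emph{null chain} if, for every compact $Q\subset U$, we have $V_n\cap Q=\emptyset$ for large $n$, and the modulus of the family of curves in $U$ joining $Q$ to $V_n$ tends to zero. The \emph{impression} of $\V$ is the continuum
\[ I(\V):=\bigcap_n \cl{V_n}\subset\partial U. \]
\end{defn}

For example, let $f:\Omega\to U$ be conformal, where $\Omega\subset\Ch$. Suppose that $\zeta\in\partial\Omega$ has a decreasing basis of open neighborhoods $N_n$ with $N_n\cap\Omega$ connected. Then the sets $f(N_n\cap\Omega)$ form a null chain, whose impression is the cluster set of $f$ at $\zeta$. For $\Omega=\D$, these cluster sets are the usual prime end impressions. The assumption also holds at every boundary point of a circle domain \cite{luoyao}.

\begin{thm}[Two points control an impression]\label{thm:main}
Let $\V$ be a null chain in $U$. Then there are points $a,b\in I(\V)$, possibly equal, with the following property. If a continuum $L\subset K$ is a neighborhood in $K$ of some point of $I(\V)$, then $a\in L$ or $b\in L$.

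In particular, every connected neighborhood in $K$ of a point $z\in I(\V)$ has diameter at least $\dist(z,\{a,b\})$, and $I(\V)$ contains at most two points at which $K$ is locally connected.
\end{thm}

\begin{remark}
For connected $K$, this says that $I(\V)\subset T(a)\cup T(b)$, where $T$ is the set function of Jones \cite{jones}. The theorem is false on noncompact surfaces, and also if $K$ is replaced by one of its components; see the end of Section~\ref{sec:wings}.
\end{remark}

One might expect that the exceptional points can be placed freely in the impression. In fact they are severely restricted. To say how, we write $\T:=\mathbb{R}/2\pi\mathbb{Z}$ and give the cylinder $\T\times\mathbb{R}$ the complex coordinate $t+iy$.

\begin{defn}[Collars and Jordan points]\label{defn:collar}
A \emph{collar} is a map $g:\T\times(0,h]\to S$ that is the restriction of an injective holomorphic map on some $\T\times(0,h')$, $h'>h$. We denote the cluster set of $g$ at $t\in\T=\T\times\{0\}$ by $I_g(t)$, and put $I_g(J):=\bigcup_{t\in J}I_g(t)$ for $J\subset\T$.

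A point $z$ is a \emph{Jordan point} of $g$, with \emph{parameter} $t$, if $I_g(t)=\{z\}$ and $z\notin I_g(s)$ for all $s\neq t$.
\end{defn}

\begin{thm}[Characterization of the exceptional points]\label{thm:characterization}
Let $E\subset S$ be a continuum with more than one point, and let $Z\subset E$. The following are equivalent.
\begin{enumerate}
\item[(a)] Some domain $U\subset S$ has a null chain with impression $E$, and $Z$ is the set of points of $E$ at which $S\setminus U$ is locally connected.
\item[(b)] Some simply connected domain $U\subset S$ has a prime end with impression $E$, and $Z$ is both the set of points of $E$ at which $S\setminus U$ is locally connected and the set of those at which $\partial U$ is locally connected.
\item[(c)] $\#Z\leq 2$, and there is a collar $g$ with $I_g(\T)=E$ such that every point of $Z$ is a Jordan point of $g$. If $\#Z=2$, then in addition $I_g(J)=E$ for one of the two closed arcs $J\subset\T$ bounded by their parameters.
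\end{enumerate}
\end{thm}

If $S=\Ch$, the collar in (c) can be taken to be $\zeta\mapsto\phi(e^{i\zeta})$, where $\phi$ is a Riemann map of a component of $\Ch\setminus E$ whose boundary is $E$. So (c) can be checked from $E$ alone.

\begin{example}
Let $S=\Ch$. If $E$ is an arc, the possible sets $Z$ are the subsets of its two endpoints. If $E$ is a Jordan curve, they are the sets with at most one point. For the cross $E=[-1,1]\cup[-i,i]$, the set $Z=\{1,i\}$ occurs but $Z=\{1,-1\}$ does not. Thus the answer depends on the embedding of $E$.
\end{example}

It also follows that local connectivity is inherited by impressions.

\begin{cor}[Local connectivity of the impression]\label{cor:inherit}
If $K$ is locally connected at $z\in I(\V)$, then so is $I(\V)$. Moreover, $z$ has arbitrarily small neighborhoods in $I(\V)$ whose complements in $I(\V)$ are connected.
\end{cor}

Our proof of Theorem~\ref{thm:main} follows Sarason and Rempe in treating one wing at a time. Theorem~\ref{thm:rays} below is a version of the Ursell--Young theorem, and Proposition~\ref{prop:detour} refines one half of Rempe's criterion for local connectivity. Intersection numbers take the place of plane separation theorems. The comb and the spiral used for Theorem~\ref{thm:characterization} are classical, and we claim no novelty for its case $S=\Ch$, $Z=\emptyset$.

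\subsection*{Basic notation}
We fix a smooth conformal metric on $S$, and write $D_r(z)$ for the open disk of radius $r$ about $z$. Radii are always small enough for these disks to be smoothly embedded. The unit disk in $\C$ is denoted by $\D$. Inequalities between nearby points of $\T$ refer to a local lift to $\mathbb{R}$.

\subsection*{Organization of the article}
Section~\ref{sec:lc} contains the topological preliminaries, and Section~\ref{sec:collars} the basic facts about collars. We prove Theorem~\ref{thm:main} in Section~\ref{sec:wings}, and Theorem~\ref{thm:characterization} and its corollary in Section~\ref{sec:shape}. The Appendix proves the version of the Ursell--Young theorem that we need.

\section{Local connectivity}\label{sec:lc}

\subsection*{The complement and the boundary}
If $\partial U$ is locally connected at $z$, then so is $K$. Indeed, let $N$ be a small connected subset of $\partial U$ that contains $\partial U\cap D_r(z)$. Moving from any point of $K\cap D_r(z)$ radially towards $z$, we reach $N$ without leaving $K$. Hence $N\cup(K\cap D_r(z))$ is connected.

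\subsection*{Intersection numbers}
We say that a continuum $X\subset S$ \emph{crosses} a continuum $Y$ \emph{once} if the following hold: $X\cap Y$ is a single point; near this point $X$ and $Y$ are transversal smooth arcs; and each of $X$ and $Y$ stays connected when a short open arc around the point is removed.

\begin{lem}[Few independent crossings]\label{lem:crossing}
Let $X_1,\dots,X_m$ and $Y_1,\dots,Y_m$ be continua in $S$. If $X_k$ crosses $Y_k$ once for every $k$, and $X_j\cap Y_k=\emptyset$ for $j>k$, then $m\leq 2\genus(S)$.
\end{lem}
\begin{proof}
Remove the short arc from $X_k$, join its endpoints by a path in a very small neighborhood of the remaining continuum, and put the arc back. This gives a closed curve $x_k$. Construct $y_k$ from $Y_k$ in the same way. If the neighborhoods are small enough, then the intersection numbers modulo $2$ satisfy $x_k\cdot y_k=1$ and $x_j\cdot y_k=0$ for $j>k$. This matrix is invertible, so the $x_k$ are linearly independent in $H_1(S;\mathbb{Z}_2)$.
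\end{proof}

\subsection*{Avoiding a point of local connectivity}
We call the components of $U\cap\partial D_r(z)$ the \emph{gates} of radius $r$ at $z$.

\begin{prop}[Detours]\label{prop:detour}
Suppose that $K$ is locally connected at $z$, and that the component of $K$ containing $z$ has more than one point. For every small $\delta>0$, the following holds for all sufficiently small $r$.

If $\gamma\subset U$ is a curve whose endpoints lie outside $\cl{D_\delta(z)}$, then these endpoints are joined by a curve in $U\setminus D_r(z)$ that is contained in the union of $\gamma$ and the gates of radius $r$ met by $\gamma$.
\end{prop}
\begin{proof}
Let $L\subset K\cap D_\delta(z)$ be a continuum that is a neighborhood of $z$ in $K$. Let $r<\delta$ be so small that $K\cap\cl{D_r(z)}\subset L$ and $\partial D_r(z)$ meets $K$. Then each gate $c$ is an open arc with endpoints in $L$.

No path in $S\setminus(L\cup c)$ joins the inner side of $c$ to its outer side. Otherwise we would get a closed curve that misses $L$ and crosses $c$ exactly once. It would have odd intersection number with a closed curve made of $\cl c$ and a path close to $L$. This is impossible, since the latter curve lies in the disk $D_\delta(z)$.

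By compactness, $\gamma$ meets only finitely many gates. If there are any, let $c$ be the first; $\gamma$ reaches it from the outer side. The endpoints of $\gamma$ lie in the connected set $S\setminus\cl{D_\delta(z)}$, which misses $L\cup c$. So after its last visit to $c$, the curve also leaves on the outer side. Replace the part of $\gamma$ between its first and last visits by a subarc of $c$. Repeat this with the next gate met by the new curve. After finitely many steps we have the required curve.
\end{proof}

\section{Prime ends and collars}\label{sec:collars}

Let $g$ be a collar, with image $A$. We call $g(\T\times\{h\})$ its \emph{rim}. The set $I_g(\T)$ is disjoint from $A$, and $\partial A$ is contained in the union of $I_g(\T)$ and the rim. The set $\{(t,z):z\in I_g(t)\}$ is closed. If $J$ is a closed arc, then $I_g(J)$ is a nested intersection of continua, and hence a continuum.

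The next lemma is the usual way of introducing prime ends on surfaces; compare \cite{mather}.

\begin{lem}[Existence of collars]\label{lem:collar}
Let $\V=(V_n)$ be a null chain, and let $X$ be a continuum with more than one point such that $I(\V)\subset X\subset K$. Then there is a collar $g$, with image $A\subset S\setminus X$, such that $I_g(\T)\subset X$ and $V_n\subset A$ for large $n$.
\end{lem}
\begin{proof}
Use homology with coefficients in $\mathbb{Z}_2$. By duality, $H_2(S,S\setminus X)\cong\check H^0(X)=\mathbb{Z}_2$, so $H_1(S\setminus X)$ is finite-dimensional. Hence the component $G$ of $S\setminus X$ that contains $U$ has finite topological type. It is the union of a compact set and finitely many disjoint annuli, one for each end. The connected sets $V_n$ leave every compact subset of $G$, so they eventually lie in one of these annuli.

This end is not conformally a puncture. Otherwise the inclusion into $S$, being injective, would extend holomorphically over the puncture, and $X$ would have an isolated point. Uniformizing the annulus now gives the collar.
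\end{proof}

If $S=\Ch$, then $G$ is simply connected, and we can obtain $g$ from its Riemann map.

The \emph{ray} at $s\in\T$ is $R_s:=g(\{s\}\times(0,h])$. It \emph{lands} at $z$ if $g(s+iy)\to z$ as $y\to0$. For small $\rho$, we write
\[ C(s,\rho):=g\bigl(\{s+\rho e^{i\theta}:0<\theta<\pi\}\bigr). \]
The following estimates are standard applications of the length--area method; compare \cite[Chapter 2]{pommerenke}.

\begin{lem}[Short curves]\label{lem:short}
For every $\eta>0$, the following hold for all sufficiently small $y$ and all $s\in\T$, where $D:=D_\eta(g(s+iy))$.
\begin{enumerate}
\item[(a)] $g([s,s+y]\times[y,2y])\subset D$.
\item[(b)] For all $\rho$ in a subset of $[y,2y]$ of positive measure, $C(s,\rho)$ has finite length and lies in $D$.
\item[(c)] Some ray $R_{s'}$ with $s'\in[s,s+y]$ lands in $D$.
\end{enumerate}
\end{lem}
\begin{proof}
The area $\omega(y)$ of $g(\T\times(0,3y))$ tends to $0$ as $y\to 0$. Consider three families of curves:
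\begin{itemize}
\item the circles with radii in $[3y/4,5y/4]$ about the center of the square in (a);
\item the semicircles about $s$ with radii in $[y,2y]$;
\item the segments $\{s'\}\times(0,y]$ with $s'\in[s,s+y]$.
\end{itemize}
By the Cauchy--Schwarz inequality, in each family a set of curves of positive measure have images of length at most $M\sqrt{\omega(y)}$, where $M$ is an absolute constant.

The image of such a circle bounds a disk of small diameter in $S$. The image of the interior of the circle is a complementary component of this curve and has small area, so it is that disk. This proves (a). The curves of the other two families meet the square, so (b) and (c) follow.
\end{proof}

The \emph{wings} of $g$ at $t$ are the continua
\[ I_g^+(t):=\bigcap_{\eta>0}\cl{g([t,t+\eta]\times(0,\eta])},\qquad
   I_g^-(t):=\bigcap_{\eta>0}\cl{g([t-\eta,t]\times(0,\eta])}. \]
Their union is $I_g(t)$. They intersect, since both contain the accumulation set of $R_t$. We state results for $I_g^+$ only; their mirror images hold with the same proofs.

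Every point of $I^+_g(t)$ is a limit of points $g(s_k+iy_k)$ with $s_k\to t$, $s_k>t$ and $y_k\to0$. Hence Lemma~\ref{lem:short}(c) gives:

\begin{cor}[Landing points]\label{cor:landing}
Every point of $I_g^+(t)$ is a limit of landing points of rays $R_{s_k}$, where $s_k$ decreases strictly to $t$. \qed
\end{cor}

\section{The wings of a collar}\label{sec:wings}

Ursell and Young showed that the accumulation sets of curves approaching a prime end from one side are totally ordered by inclusion. We use the following counterpart, which is proved in the Appendix.

\begin{thm}[Single rays approximate a wing]\label{thm:rays}
Let $O_1,\dots,O_m\subset S$ be open sets, each of which meets $I_g^+(t)$. Then there are $s>t$, arbitrarily close to $t$, such that $R_s$ meets every $O_j$.
\end{thm}

\begin{prop}[The tip of a wing]\label{prop:tip}
Let $X\supset I_g(\T)$ be a compact set that is disjoint from the image of $g$, and let $W\subset I_g^+(t)$ be compact and nonempty. Then there is $a\in W$ that belongs to every continuum $L\subset X$ which is a neighborhood in $X$ of some point of $W$.
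\end{prop}
\begin{proof}
For each $k$, cover $W$ by finitely many disks of radius $1/k$ with centers in $W$. By Theorem~\ref{thm:rays}, there is a strictly decreasing sequence $t_k\to t$ such that $R_{t_k}$ meets all disks of the $k$-th cover. Mark a point of $R_{t_k}$ in each of these disks, and let $x_k=g(t_k+iy_k)$ be the lowest marked point. Then $\dist(x_k,W)<1/k$, and the arc
\[ P_k:=g(\{t_k\}\times[y_k,h]) \]
passes within $2/k$ of every point of $W$. After passing to a subsequence, we have $x_k\to a\in W$.

Let $L\subset X$ be a continuum that is a neighborhood of $z\in W$ in $X$, and suppose that $a\notin L$. Choose disjoint closed disks $B$ about $a$ and $B'$ about $z$, both missing the rim, with $B\cap L=\emptyset$ and $B'\cap X\subset L$.

There are $y_k'\geq y_k$ with $g(t_k+iy_k')\to z$, and necessarily $y'_k\to0$. For large $k$, Lemma~\ref{lem:short}(b) gives $\rho_k\in[y_k',2y_k']$ such that $C_k:=C(t_k,\rho_k)$ has finite length and lies in $B'$. The endpoints of $C_k$ are then in $B'\cap X\subset L$.

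Pass to a further subsequence, indexed by $k\geq0$, such that $C_k\subset B'$ and $x_k\in B$ for all $k$, and $\rho_j<y_k$ whenever $j>k$. For $k\geq1$, set
\[ X_k:=C_k\cup L,\qquad Y_k:=P_k\cup B\cup P_0\cup g(\T\times\{h\}). \]
These continua meet only at $g(t_k+i\rho_k)$, and $X_k$ crosses $Y_k$ once. If $j>k$, then $C_j$ lies below both $P_k$ and $P_0$, so $X_j\cap Y_k=\emptyset$. This contradicts Lemma~\ref{lem:crossing}.
\end{proof}

\begin{remark}
Suppose that $U$ is simply connected and that the two wings of a prime end coincide. Taking $X=K$, we see that Theorem~\ref{thm:main} holds for this prime end with $a=b$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $E:=I(\V)$ has more than one point. Let $X$ be the component of $K$ containing $E$, and let $g$ be given by Lemma~\ref{lem:collar}. Taking closures in $\T\times[0,h]$, set
\[ J:=\bigcap_n\cl{g^{-1}(V_n)}. \]
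Then $J$ is a point, a closed arc in $\T$, or all of $\T$, and $E\subset I_g(J)$.

Let $E^*$ be the set of those $z\in E$ for which $X$ is a neighborhood of $z$ in $K$. If a continuum $L\subset K$ is a neighborhood of $z\in E$ in $K$, then $L\subset X$ and $z\in E^*$.

\medskip\noindent
\textbf{Claim.} \emph{If $z\in E^*\cap I_g^+(t)$, then $J$ contains no interval $[t,t+\tau]$ with $\tau>0$.}

\smallskip
Suppose that it does, with $\tau<1$. Take a disk $D$ about $z$ with $D\cap K\subset X$. Since the image of $g$ misses $X$, its part in $D$ lies in $U$. By Lemma~\ref{lem:short}, there are $s\in(t,t+\tau/2)$ and $y<\tau/4$ such that $Q:=g(\{s\}\times[y,2y])\subset D$, and such that $C(s,\rho)\subset D$ for all $\rho$ in a set $P\subset[y,2y]$ of positive measure. Then $Q$ is a compact subset of $U$, so $V_n\cap Q=\emptyset$ for large $n$.

For $\rho\in P$, let $q_\rho\subset U$ be the image of the quarter circle from $s+i\rho$ towards $s+\rho$. Suppose that $n$ is large and that $V_n$ misses both $q_\rho$ and $q_{\rho'}$, where $\rho<\rho'$. Then the connected set $g^{-1}(V_n)$ misses the relative boundary of the quarter annulus between the two quarter circles. But it accumulates at $s+(\rho+\rho')/2\in J$ and at $t\in J$, so it has points both inside and outside this quarter annulus. This is impossible.

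So for all $\rho\in P$, with at most one exception, $q_\rho$ joins $Q$ to $V_n$ in $U$. These curves form a family of modulus at least $\frac{2}{\pi}\int_P d\rho/\rho>0$, independently of $n$. This contradicts Definition~\ref{defn:chain} and proves the claim.

\medskip
If $J=\T$, the claim and its mirror image show that $E^*=\emptyset$, and any $a,b\in E$ will do. Otherwise write $J=[\alpha,\beta]$, allowing $\alpha=\beta$. Then they show that
\[ E^*\subset I_g^-(\alpha)\cup I_g^+(\beta). \]
Apply Proposition~\ref{prop:tip} to $E\cap I_g^-(\alpha)$ and to $E\cap I_g^+(\beta)$ to obtain $a$ and $b$. If one of these sets is empty, choose the corresponding point arbitrarily in $E$. This proves the first statement, and the second follows by taking closures of connected neighborhoods.
\end{proof}

\subsection*{Remarks on the hypotheses}
It is not enough to ask for local connectivity of a component of $K$. Let $U$ be obtained from $\D$ by removing the arcs
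\[ \{(1-1/n)e^{i\theta}:1/n\leq|\theta|\leq\pi\},\qquad n\geq2. \]
The sets $V_n=\{z\in U:|z|>1-1/n\}$ form a null chain, since every curve that enters $V_n$ passes through a gap of length less than $2/n$. The impression is the whole unit circle, yet every component of $K$ is locally connected.

Nor can we allow arbitrary Riemann surfaces, even for simply connected $U$. Let $U_0\subset\C$ be the union of the wedge $\{0<y<1,\ y<x<2y\}$ and the fingers
\[ \{2^{-n}<y<1.5\cdot2^{-n},\ y<x<3\},\qquad n\geq1. \]
Cut three copies of $\C\setminus\{0\}$ along the segments $\{4\cdot2^{-n}\}\times[0.9\cdot2^{-n},1.6\cdot2^{-n}]$. Reglue them across the $n$-th segment by shifting the sheets cyclically by $n$. On the resulting surface, $U_0$ has a lift $U$ whose $n$-th finger ends on sheet $n\bmod 3$. The impression of the prime end at the vertex of the wedge consists of the three lifts of $(0,3]$. The complement of $U$ is locally connected at all three points over $3$.

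\section{The shape of an impression}\label{sec:shape}

We begin with the implication (a)$\Rightarrow$(c) of Theorem~\ref{thm:characterization}. Let $\V=(V_n)$ be a null chain whose impression $E$ has more than one point. Let $Z$ be the set of points of $E$ at which $K$ is locally connected; by Theorem~\ref{thm:main}, $\#Z\leq2$.

We now apply Lemma~\ref{lem:collar} with $X=E$, and fix the resulting collar $g$. Its image $A$ contains $V_n$ for large $n$, so $I_g(\T)=E$. Note that $A$ may meet $K$.

\begin{lem}[Tracing the impression]\label{lem:tracing}
Let $Z'\subset Z$ be nonempty. For every small $\delta>0$, there are continua $E_\delta\subset E\setminus Z'$ and $J_\delta\subset\T$ with the following properties.
\begin{enumerate}
\item[(i)] $E_\delta$ contains every $w\in E$ with $\dist(w,Z')>\delta$.
\item[(ii)] $E_\delta\subset I_g(J_\delta)$, and $I_g(t)$ meets $E_\delta$ for every $t\in J_\delta$.
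\item[(iii)] If $[t,t+\tau]\subset J_\delta$ for some $\tau>0$, then $I_g^+(t)\cap Z'=\emptyset$. The mirror statement holds for $I_g^-(t)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $z\in Z'$. For almost every small $r$, each gate of radius $r$ at $z$ meets only finitely many $V_n$. Otherwise, since $U$ is a countable union of compact sets, there would be a compact $Q\subset U$ and a set of radii of positive outer measure for each of which some gate meets $Q$ and every $V_n$. These gates would bound the modulus in Definition~\ref{defn:chain} from below, independently of $n$.

Let $\delta$ be so small that the disks $\cl{D_\delta(z)}$, $z\in Z'$, are disjoint and do not cover $E$. Let $H$ be their union. Choose $r$ such that the preceding statement and Proposition~\ref{prop:detour} hold at each $z\in Z'$. Only finitely many gates of radius $r$ are longer than any given positive number. Hence the largest diameter of a gate meeting $V_n$ tends to zero.

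Choose a finite $1/n$-dense subset $F_n$ of $V_n\setminus H$, and join its points successively by curves in $V_n$. Modify each of these curves by Proposition~\ref{prop:detour}, for each $z\in Z'$ in turn. Their union becomes a continuum $\Gamma_n\subset U$ with
\[ F_n\subset\Gamma_n,\qquad \dist(\Gamma_n,Z')\geq r, \]
that is contained in the union of $V_n$ and the gates meeting $V_n$.

Along a subsequence, $\Gamma_n$ converges in the Hausdorff metric to a continuum $E_\delta$. It satisfies $E\setminus H\subset E_\delta\subset E\setminus Z'$, which gives (i). For large $n$, the set $\Gamma_n$ meets $A$ but misses $E$ and the rim, so $\Gamma_n\subset A$. Along a further subsequence, $g^{-1}(\Gamma_n)$ converges to a continuum $J_\delta\subset\T$, and (ii) follows.

For (iii), suppose that $[t,t+\tau]\subset J_\delta$ with $\tau<1$, and that $z\in I^+_g(t)\cap Z'$. By Lemma~\ref{lem:short}(b), there are $s\in(t,t+\tau/2)$ and $\rho<\tau/4$ with $C(s,\rho)\subset D_r(z)$. For large $n$, the continuum $g^{-1}(\Gamma_n)$ has points near $s$ and points near $t+\tau$. So $\Gamma_n$ meets $C(s,\rho)$, contradicting $\dist(\Gamma_n,Z')\geq r$.
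\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:characterization}, (a)$\Rightarrow$(c)]
If $Z=\emptyset$, the collar $g$ already satisfies (c). Otherwise, let $Z'\subset Z$ be nonempty, and use the notation of Lemma~\ref{lem:tracing}.

\medskip\noindent
\textbf{Claim 1.} \emph{If $z\in Z'\cap I_g(t)$, then $I_g(t)=\{z\}$.}

\smallskip
Since the two wings intersect, it suffices to show that a wing containing $z$ equals $\{z\}$. Suppose that $W=I_g^+(t)$ contains $z$ and some other point. Pick $w\in W\setminus Z'$ and a small $\delta<\dist(w,Z')$. The set $W\setminus E_\delta$ is nonempty and open in the continuum $W$, so it contains a point $v\notin Z'$. Pick a small $\delta'<\dist(v,Z')$. By (i), $E_\delta$ and $E_{\delta'}$ are neighborhoods in $E$ of $w$ and $v$, respectively. By (iii), the continuum $J_{\delta'}$ is disjoint from some interval $(t,t+\tau)$.

Fix $m>2\genus(S)$. By Corollary~\ref{cor:landing}, there are parameters
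\[ t+\tau>t_1>s_1>t_2>\dots>s_m>t_{m+1}>t \]
such that each $R_{t_k}$ lands in $E_\delta$, and each $R_{s_k}$ lands at a point $v_k\in E_{\delta'}\setminus E_\delta$. Let $X_k$ be the union of $E_\delta$ and the images under $g$ of the top and the two vertical sides of $[t_{k+1},t_k]\times(0,h/2]$.

Let $B_k$ be a closed disk about $v_k$ that misses all $X_j$. By (ii), $v_k\in I_g(J_{\delta'})$. Hence $B_k$ meets some ray $R_{u_k}$ with $u_k\notin[t_{m+1},t_1]$. Let $Y_k$ be the union of the rim, $R_{s_k}$, $B_k$, and a subarc of $R_{u_k}$ from the rim to $B_k$.

Then $X_k$ crosses $Y_k$ once, at $g(s_k+ih/2)$, and $X_j\cap Y_k=\emptyset$ for $j\neq k$. This contradicts Lemma~\ref{lem:crossing}.

\medskip\noindent
\textbf{Claim 2.} \emph{Let $\Theta$ be the closed set of all $t$ for which $I_g(t)$ meets $Z'$. Then some component $J$ of $\T\setminus\Theta$ satisfies $I_g(J)=E\setminus Z'$.}

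\smallskip
By Claim 1 and (ii), $J_\delta$ is disjoint from $\Theta$, so it lies in one component of $\T\setminus\Theta$. Fix $w\in E\setminus Z'$. The compact set $\{t:w\in I_g(t)\}$ is disjoint from $\Theta$, and hence meets only finitely many of these components. For small $\delta$ it meets $J_\delta$. So a single component $J$ contains $J_\delta$ for arbitrarily small $\delta$. The claim now follows from (i) and (ii).

\medskip\noindent
\textbf{Claim 3.} \emph{Every $z\in Z$ is a Jordan point of $g$.}

\smallskip
Apply Claims 1 and 2 with $Z'=\{z\}$, and write $J=(\alpha,\beta)$. Then $I_g(\alpha)=I_g(\beta)=\{z\}$. We must show that $\alpha=\beta$ in $\T$, so suppose otherwise.

Let $\sigma_0$ consist of the top and the two vertical sides of $[\alpha,\beta]\times(0,h/2]$. Then $\sigma:=g(\sigma_0)\cup\{z\}$ is a Jordan curve, and $\sigma\cap E=\{z\}$. Since $S$ is orientable, $\sigma$ has an open annular neighborhood $N$, which it divides into two annuli $N_1$ and $N_2$.

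As $g$ extends continuously to $\alpha$ and $\beta$, it maps the $\kappa$-neighborhood of $\sigma_0$ in $\T\times(0,h]$ into a compact subset of $N$, provided that $\kappa$ is small. The curve $\sigma_0$ divides this neighborhood into a part inside the rectangle and a part outside it. Since $g$ is an open embedding, these parts are mapped to different sides of $\sigma$, say into $N_1$ and $N_2$, respectively. Therefore
\begin{align*}
I_g(t)\setminus\{z\}&\subset N_1 &&\text{for } t\in(\alpha,\alpha+\kappa)\cup(\beta-\kappa,\beta),\\
I_g(t)\setminus\{z\}&\subset N_2 &&\text{for } t\in(\alpha-\kappa,\alpha).
\end{align*}
The compact set $I_g([\alpha+\kappa,\beta-\kappa])$ does not contain $z$. By Claim 2 and the first inclusion, all points of $E\setminus\{z\}$ close to $z$ lie in $N_1$. But $I_g(t)$ shrinks to $\{z\}$ as $t\to\alpha$. So the second inclusion forces $I_g(t)=\{z\}$ for all $t<\alpha$ close to $\alpha$. By Schwarz reflection in a local coordinate at $z$, the map $g$ is then constant. This contradiction proves the claim.

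\medskip
Finally, if $\#Z=2$, apply Claim 2 with $Z'=Z$. By Claim 3, $\Theta$ consists of the two parameters, and so $I_g(\cl J)=E$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:inherit}]
We may assume that $E=I(\V)$ has more than one point. Then $z$ is a Jordan point of $g$; let $t$ be its parameter, and let $J$ be a short open arc around $t$. The continuum $I_g(\cl J)$ has small diameter. It contains $E\setminus I_g(\T\setminus J)$, which is an open neighborhood of $z$ in $E$ whose complement is a continuum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:characterization}, remaining implications]
We saw after Definition~\ref{defn:chain} that (b) implies (a). Now assume (c), and let $g$ be the collar given there.

We take $U=g(U_0)$ for a simply connected domain $U_0\subset\T\times(0,h)$, which we may regard as a plane domain via $\zeta\mapsto e^{i\zeta}$. A prime end of $U_0$, given by crosscuts that cut off domains $V_n^0$, corresponds to a prime end $p$ of $U$ with impression $I(p)=\bigcap_n\cl{g(V_n^0)}$. In view of the first paragraph of Section~\ref{sec:lc}, it suffices to show that $I(p)=E$, that $\partial U$ is locally connected at each point of $Z$, and that $K=S\setminus U$ is not locally connected at any point of $E\setminus Z$.

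\medskip\noindent
\emph{The case $Z=\emptyset$.} Let $U_0$ be the spiral obtained by projecting the strip
\[ \{t+iy:\ t>1/h,\ 1/(t+1)<y<1/t\} \]
to the cylinder; the projection is injective on this strip. The vertical crosscuts at $t=n$ define a prime end. Each $g(V_n^0)$ meets every ray at arbitrarily small heights. So $I(p)\subset E$ contains all landing points of rays, and $I(p)=E$ by Corollary~\ref{cor:landing}.

Suppose that $K$ is locally connected at $w\in E$. Take $\delta$ small, with $E\not\subset\cl{D_\delta(w)}$, and let $r$ be as in Proposition~\ref{prop:detour}. Fix a point $x\in U\setminus\cl{D_\delta(w)}$. Some ray lands in $D_r(w)$. Far along the spiral, this ray contains a crosscut of $U$ that lies in $D_r(w)$ and separates $x$ from a tail of the spiral. Since $I(p)=E$, this tail contains points outside $\cl{D_\delta(w)}$. This contradicts the proposition.

\medskip\noindent
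\emph{The case $Z\neq\emptyset$.} After a rotation of $\T$, there is $\lambda\in(0,\pi]$ such that $\pm\lambda$ are the parameters of the points of $Z$, and $I_g((-\lambda,\lambda))=E\setminus Z$. Here $\lambda=\pi$ if $\#Z=1$. Let $U_0$ be the double comb
\[ \bigl((-\lambda,\lambda)\times(0,h)\bigr)\setminus\bigcup_{n\geq2}\{t+ih/n:\lambda/n\leq|t|<\lambda\}. \]
The crosscuts $[-\lambda/n,\lambda/n]\times\{h/n\}$ define a prime end, for which $V_n^0$ is dense in $(-\lambda,\lambda)\times(0,h/n)$. Hence $E\setminus Z\subset I(p)\subset E$, and so $I(p)=E$.

Let $z\in Z$ have parameter $\theta$. For small $\kappa$, put $J=[\theta-\kappa,\theta+\kappa]$ and
\[ N:=I_g(J)\cup g\bigl(\partial U_0\cap(J\times(0,\kappa])\bigr)\subset\partial U. \]
The set $\partial U_0\cap(J\times(0,\kappa])$ consists of the vertical segment over $\theta$ and horizontal segments attached to it. Its image is therefore connected and accumulates at $z$. As $I_g(J)$ is a continuum containing $z$, the set $N$ is connected. Since $I_g(\theta)=\{z\}$, its diameter tends to zero with $\kappa$. Since $z$ lies in no other cluster set of $g$, it is a neighborhood of $z$ in $\partial U$. So $\partial U$ is locally connected at $z$.

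Finally, suppose that $K$ is locally connected at $w\in E\setminus Z$. Take a small $\delta<\dist(w,Z)$, let $r$ be as in Proposition~\ref{prop:detour}, and fix $x\in U\setminus\cl{D_\delta(w)}$. By Corollary~\ref{cor:landing}, some ray $R_s$ with $0<|s|<\lambda$ lands in $D_r(w)$. For large $n$, its part between the heights $h/(n+1)$ and $h/n$ is a crosscut of $U$ contained in $D_r(w)$. This crosscut separates $x$ from the far end of the channel between two consecutive teeth. These far ends converge to a point of $Z$ as $n\to\infty$, so they eventually lie outside $\cl{D_\delta(w)}$. Again this contradicts the proposition.
\end{proof}

\section*{Appendix: Rays that approximate a wing}

\begin{proof}[Proof of Theorem \ref{thm:rays}]
Choose a point of $I_g^+(t)$ in each $O_j$. Replacing the $O_j$ by small disks about the distinct chosen points, we may assume that they are pairwise disjoint open disks that miss $g(\T\times[h/2,h])$.

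Call a family of these disks \emph{good} if there are $s>t$, arbitrarily close to $t$, such that $R_s$ meets all its members. Each single disk forms a good family. Let $\mathcal F$ be a maximal good family, and suppose that one of the disks, $D'$, is not in $\mathcal F$.

There are $t_k$ decreasing to $t$ such that $R_{t_k}$ meets all members of $\mathcal F$. By maximality, $R_{t_k}$ misses $D'$ for large $k$. There are also $s_k$ decreasing to $t$ such that $R_{s_k}$ meets $D'$. Again by maximality, $R_{s_k}$ misses some member of $\mathcal F$ for large $k$. Passing to subsequences, we find $D\in\mathcal F$ and
\[ t_1>s_1>t_2>s_2>\cdots \]
such that each $R_{t_k}$ meets $D$ and misses $D'$, while each $R_{s_k}$ meets $D'$ and misses $D$.

Let $X_k$ consist of the arc $g([t_{2k},t_{2k-1}]\times\{h\})$, the subarcs of $R_{t_{2k}}$ and $R_{t_{2k-1}}$ from height $h$ down to points of $D$, and a path in $D$ joining these two points. Let $Y_k$ consist of the arc $g([s_{2k},s_{2k-1}]\times\{h/2\})$, the subarcs of $R_{s_{2k}}$ and $R_{s_{2k-1}}$ from height $h/2$ down to points of $D'$, and a path in $D'$ joining these two points.

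The paths in $D$ meet no $Y_k$, and the paths in $D'$ meet no $X_k$. So all intersections can be read off in the cylinder. We see that $X_k$ crosses $Y_k$ once, at $g(t_{2k}+ih/2)$, and that $X_j\cap Y_k=\emptyset$ for $j\neq k$. This contradicts Lemma~\ref{lem:crossing}. Hence $\mathcal F$ contains all the disks.
\end{proof}

\end{document}
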